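\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Boundary slopes for Euclidean buildings]{Actions On Euclidean Buildings Have Finitely Many Boundary Slopes}
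\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Hatcher's finiteness theorem for boundary slopes from actions on trees to actions on Euclidean buildings of any bounded dimension. We then prove that all but finitely many Dehn fillings of a one-cusped hyperbolic $3$-manifold have fundamental groups which neither act freely on a Euclidean building of dimension at most $n$, nor embed in $GL_n$ over a field of positive characteristic. Moreover, for every $n$ we construct a closed hyperbolic $3$-manifold all of whose $n$-dimensional representations, in all positive characteristics, have finite image.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A slope on a torus $T$ is an isotopy class of essential simple closed curves, or equivalently a rational point of the circle $\mathbb{P}H_1(T;\RR)$. If $M$ is a compact orientable irreducible $3$-manifold bounded by a torus, then only finitely many slopes bound essential surfaces, by a theorem of Hatcher \cite{Ha}. In the language of group actions, only finitely many slopes can fix a point in an action of $\pi_1M$ on a tree in which the peripheral subgroup fixes no point. Through the tree of $SL_2$, this controls the two-dimensional representations of almost all Dehn fillings of $M$ (see \cite{CS}, \cite{CCGLS}).

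For $SL_n$ the tree is replaced by a Euclidean building. Hara and Kitayama \cite{HK} extended Culler--Shalen theory to this setting, and Friedl, Kitayama and Nagel \cite{FKN} showed that the extension detects every connected essential surface. The surfaces dual to actions on buildings are branched, however, and Hatcher's theorem does not apply to them.

Buildings also govern representations in positive characteristic. Thurston asked whether $3$-manifold groups are linear in a fixed small dimension \cite[Problem 3.33]{Ki}. Over $\CC$ this is immediate for hyperbolic manifolds. In characteristic $p$, Button \cite[\S2]{Bu} observed that no general result seemed to be known for them. It follows from \cite{Ag} and \cite{BN} that every closed hyperbolic $3$-manifold group is linear in every characteristic, but this gives no bound on the dimension. We are thus led to two questions.

\begin{question}
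(i) Does Hatcher's theorem hold for actions on Euclidean buildings of a given dimension?\\
(ii) Is there an $n$ such that every closed hyperbolic $3$-manifold group has a faithful $n$-dimensional representation in positive characteristic, or at least one with infinite image?
\end{question}

Throughout, $M$ is a compact connected oriented $3$-manifold whose boundary consists of tori $T_1,\dots,T_k$, with $k\ge1$. We put $\cS=\prod_j\mathbb{P}H_1(T_j;\RR)$, and we write $M(s)$ for the Dehn filling along a tuple of slopes $s\in\cS$. The answer to (i) is yes, for any number of tori.

\begin{theorem}\label{slopes}
For every $d$ there is a closed semialgebraic set $\cB_d(M)\subset\cS$ with empty interior, finite if $k=1$, which has the following property. Let $\pi_1M$ act on a Euclidean building of dimension at most $d$, and let $s=(s_1,\dots,s_k)\notin\cB_d(M)$ be a tuple of slopes. If each $s_j$ fixes a point, then each $\pi_1T_j$ fixes a point.
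\end{theorem}

The buildings need not be locally finite, irreducible, or associated with an algebraic group. As a result, the next theorem is uniform over all fields.

\begin{theorem}\label{fillings}
Let $s\notin\cB_n(M)$ be a tuple of slopes, and let $\gamma\in\pi_1M(s)$ lie in the image of some $\pi_1T_j$.
\begin{enumerate}
\item[(i)] In every action of $\pi_1M(s)$ on a Euclidean building of dimension at most $n$, the element $\gamma$ fixes a point.
\item[(ii)] Let $K$ be a field and $\rho:\pi_1M(s)\to GL_n(K)$ a representation. In characteristic zero the eigenvalues of $\rho(\gamma)$ are algebraic units. In positive characteristic $\rho(\gamma)$ has finite order.
\end{enumerate}
In particular, if $M$ is hyperbolic with one cusp, then for all but finitely many $s$ the group $\pi_1M(s)$ has no free action on a Euclidean building of dimension at most $n$, and no faithful $n$-dimensional representation in any positive characteristic.
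\end{theorem}

This answers (ii) negatively for faithful representations, even among manifolds of bounded volume. The answer is also negative in the weaker form of (ii).

\begin{theorem}\label{finite}
Let $n\ge1$ and $g\ge\max(2,n^2)$. There is a closed hyperbolic $3$-manifold $N$, with a Heegaard splitting of genus $g$, such that every $n$-dimensional representation of $\pi_1N$ over a field of positive characteristic has finite image. For each prime $p$, all such representations in characteristic $p$ factor through one finite quotient.
\end{theorem}

The closest earlier result is Hatcher's, which is the case $d=1$ of Theorem \ref{slopes}. We follow his strategy of placing all boundary data in finitely many isotropic subspaces. For complex representations, the related isotropy of peripheral holonomy goes back to Neumann and Zagier \cite{NZ}; see \cite{BFG} and \cite{Gu} for higher rank. For $n=2$, Theorem \ref{fillings}(ii) follows from Hatcher's theorem and Culler--Shalen theory, and non-Haken manifolds have the finiteness property of Theorem \ref{finite}. Kozma and Lubotzky \cite{KoL} proved an analogue of Theorem \ref{finite} for random groups, by adding relators which lower the dimension of the representation variety. Their argument needs many more relators than generators, whereas a Heegaard splitting provides equally many. We use a similar descent on dimension, with Theorem \ref{fillings} supplying the additional equations.

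\subsection*{Outline of the proof}
Firstly, each peripheral subgroup acts by translations on a flat. This gives a translation class in a symplectic vector space. We consider simplices whose vertices lie in one apartment, and show that cycles of such simplices can be filled by a number of simplices which does not depend on the building or on distances in it (Lemma \ref{filling}). This lemma takes the place of the branched surfaces in Hatcher's proof. Since $\partial M$ bounds $M$, the translation class then solves one of finitely many linear systems. A cup product computation shows that the solutions of each system form an isotropic subspace (Proposition \ref{isotropic}). In such a subspace, distinct slopes give orthogonal vectors, and Theorem \ref{slopes} follows. Theorem \ref{fillings} is obtained from the buildings of discrete valuations.

Secondly, to show Theorem \ref{finite}, we glue two handlebodies by a long product of powers of Dehn twists. The result is a Dehn filling of a fixed link exterior, so Theorem \ref{fillings} makes the twisting curves act with finite order. These curves move as the exponents change. We choose the exponents highly divisible, one block at a time, so that the moved curves still determine the characteristic polynomials of all simple curves (Proposition \ref{exponents}).

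\subsection*{Plan of the paper}
In \S\ref{buildings} we collect the facts on buildings that we use. In \S\ref{flat} we prove the filling lemma. We devote \S\ref{translation} to translation classes. In \S\ref{finiteness} we prove Theorems \ref{slopes} and \ref{fillings}, and in \S\ref{closed} we prove Theorem \ref{finite}.

\section{Euclidean buildings}\label{buildings}

\begin{definition}
A \emph{Euclidean building} is a finite product of irreducible simplicial buildings of affine type, with its complete system of apartments. We fix once and for all a Euclidean metric on each irreducible affine Coxeter complex; this determines a metric on every Euclidean building. All actions are by cellular isometries.
\end{definition}

The apartments of a Euclidean building $X$ are copies of a model $E$, which we regard as a Euclidean vector space. There are finitely many models of each dimension. The linear parts of the cellular isometries of $E$ form a finite group $W$, which contains the finite Weyl group. A \emph{chart} is a cellular isometry of $E$ onto an apartment. We use the following standard facts (see \cite[Chapters 4 and 11]{AB} and \cite[\S\S3--4]{KL}).
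\begin{enumerate}
\item[(B1)] $X$ is a complete CAT(0) space. Any two points lie in an apartment, and so does any flat.
\item[(B2)] Any two charts differ on their overlap by an element of $E\rtimes W$. Cellular isometries of $X$ carry charts to charts.
\item[(B3)] If $y$ lies in an apartment $A$, then every direction at $y$ makes an angle $\pi$ with some direction tangent to $A$.
\item[(B4)] Given a point $o$ and a chamber at infinity $\sigma$, some apartment contains $o$ and has $\sigma$ in its boundary.
\end{enumerate}
Since $X$ has finitely many shapes of cells, every cellular isometry of $X$ is semisimple \cite{Br}.

The first lemma is a form of the finite cover condition (see \cite{BS}). We include its short proof.

\begin{lemma}\label{cover}
Let $o\in X$. Every apartment $A$ is contained in a union of at most $|W|$ apartments which contain $o$.
\end{lemma}

\begin{proof}
There are at most $|W|$ chambers at infinity $\sigma$ in $\partial A$. For each of them choose an apartment $A_\sigma$ as in (B4). Let $y\in A$ with $y\neq o$. By (B3), the segment $[o,y]$ extends beyond $y$ by a ray in $A$. The result is a geodesic ray from $o$ whose endpoint lies in some $\sigma$. This ray lies in $A_\sigma$, hence $y\in A_\sigma$.
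\end{proof}

\begin{lemma}\label{torus}
Let $P\cong\ZZ^2$ act on $X$. There are a chart $\iota$, a point $e\in E$ and a homomorphism $\tau:P\to E$ such that $\gamma\,\iota(e)=\iota(e+\tau(\gamma))$ for all $\gamma\in P$.
\end{lemma}

\begin{proof}
Let $a,b$ be a basis of $P$. We use \cite[II.6.2, II.6.8, II.6.9]{BH}. The set $\Min(a)$ splits as $Y\times F_0$, where $F_0$ is a point or a line, and $a$ acts trivially on $Y$ and by a translation on $F_0$. The element $b$ preserves this set, and acts by a semisimple isometry $b'$ on $Y$ and by a translation on $F_0$. Let $F_1\subset Y$ be a fixed point or an axis of $b'$. Then $P$ acts by translations on the flat $F_1\times F_0$, which lies in an apartment by (B1).
\end{proof}

\section{Filling cycles by flat simplices}\label{flat}

Let $C_q(X)$ be the free abelian group on the ordered tuples $(x_0,\dots,x_q)$ of points of $X$ which lie in a common apartment. Repetitions are allowed. With the usual boundary operator, $C_*(X)$ is a chain complex. For a chain $z$ in any of our complexes, $\|z\|$ denotes the sum of the absolute values of its coefficients.

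\begin{lemma}\label{filling}
For $q\geq1$ and $m\ge1$ there is a number $\Phi=\Phi(E,q,m)$ with the following property. If $X$ has model $E$, then every cycle $z\in C_q(X)$ with $\|z\|\le m$ is the boundary of a chain of norm at most $\Phi$.
\end{lemma}

\begin{proof}
We proceed in two steps.

Step 1: We find a cover of bounded size with contractible nerve. We may assume $z\neq0$. Choose apartments $A_1,\dots,A_m$, each containing a tuple of $z$, such that every tuple of $z$ lies in one of them. Fix $o\in X$. By Lemma \ref{cover}, their union is covered by apartments $A_{m+1},\dots,A_r$ containing $o$, where $r\le m(1+|W|)$.

Let $Y_i$ be the intersection of $A_i$ with a closed ball about $o$ which contains all vertices of $z$. The sets $Y_i$ are compact and convex. By compactness, for small $\varepsilon$ their open $\varepsilon$-neighborhoods $U_i$ have the same nerve $\mathcal N$ as the $Y_i$. The $U_i$ are convex, so their nonempty intersections are contractible. Their union equals $\bigcup_{i>m}U_i$, which is star-shaped about $o$. By the nerve theorem \cite[\S10]{Bj}, $\mathcal N$ is contractible.

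Step 2: We pass to a finite model. Let $S$ consist of the vertices of $z$ and of one point from each nonempty intersection of some of the $Y_i$. Then $|S|\le(q+1)m+2^r$. Let $\Delta$ be the simplicial complex on $S$ whose simplices are the nonempty subsets of the sets $S\cap Y_i$. It is covered by the full simplices on these sets, and the nerve of this cover is again $\mathcal N$. Hence $\Delta$ is contractible.

The ordered chain complex of $\Delta$ is a subcomplex of $C_*(X)$ containing $z$, so $z$ bounds in it. Up to isomorphism there are only finitely many possibilities for the pair $(\Delta,z)$, given $E$, $q$ and $m$. Choose a filling for each of them, and let $\Phi$ be the largest of their norms.
\end{proof}

Let $D_q$ be the free abelian group on the set $E^{q+1}/(E\rtimes W)$. We call the class $[y_0,\dots,y_q]$ of a tuple its \emph{shape}. The usual boundary operator makes $D_*$ a chain complex. By (B2), reading a tuple in any chart which contains it defines a chain map
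\[
\sh:C_*(X)\longrightarrow D_* .
\]
This map is invariant under cellular isometries of $X$, and it does not increase norms.

\section{Translation classes lie in finitely many isotropic subspaces}\label{translation}

Put $\Gamma=\pi_1M$ and $P_j=\pi_1T_j$, and fix homomorphisms $i_j:P_j\to\Gamma$ induced by inclusion. Let $a_j,b_j$ be a basis of $P_j$ which is positive for the boundary orientation. On $V_E=\bigoplus_j\Hom(P_j,E)$ we have the symplectic form
\begin{equation}\label{omega}
\omega(\tau,\hat\tau)=\sum_{j=1}^k\Big(\langle\tau_j(a_j),\hat\tau_j(b_j)\rangle-\langle\tau_j(b_j),\hat\tau_j(a_j)\rangle\Big).
\end{equation}
If $\Gamma$ acts on a building with model $E$, then Lemma \ref{torus} gives data $(\iota_j,e_j,\tau_j)$ for each $P_j$. We call $\tau=(\tau_1,\dots,\tau_k)\in V_E$ a \emph{translation class} of the action. This section establishes the following statement.

\begin{proposition}\label{isotropic}
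There are finitely many isotropic linear subspaces of $V_E$ whose union contains every translation class of every action of $\Gamma$ on a building with model $E$.
\end{proposition}

To $\tau\in V_E$ we attach the chain
\[
z(\tau)=\sum_{j=1}^k\Big([0,\tau_j(a_j),\tau_j(a_jb_j)]-[0,\tau_j(b_j),\tau_j(a_jb_j)]\Big)\in D_2 .
\]
Proposition \ref{isotropic} is the combination of the next two propositions.

\begin{proposition}\label{bounded}
There is a number $\ell=\ell(M,E)$ such that, for every translation class $\tau$, we have $z(\tau)=\partial y$ for some $y\in D_3$ with $\|y\|\le\ell$.
\end{proposition}

\begin{proposition}\label{linear}
For every $\ell$, the set of $\tau\in V_E$ such that $z(\tau)=\partial y$ for some $y$ with $\|y\|\le\ell$ is contained in a finite union of isotropic linear subspaces.
\end{proposition}

\subsection*{Proof of Proposition \ref{bounded}}
For a group $G$, let $B_q(G)=\ZZ[G^{q+1}]$ be the homogeneous bar complex. It consists of free $G$-modules, and its complex of coinvariants $B_*(G)_G$ computes $H_*(G)$. The chain
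\[
\zeta_j=(1,a_j,a_jb_j)-(1,b_j,a_jb_j)
\]
is a cycle in $B_2(P_j)_{P_j}$ which represents the fundamental class of $T_j$. Since $\sum_j[T_j]=0$ in $H_2(M)$, we can fix $c\in B_3(\Gamma)_\Gamma$ with
\[
\partial c=\sum_j i_j\zeta_j .
\]
The chain $c$ depends only on $M$. Now let $\Gamma$ act on $X$, and fix $o\in X$. Below, \emph{bounded} means that basis elements are sent to chains whose norms are bounded in terms of $E$ alone.

Step 1: We construct a bounded $\Gamma$-equivariant chain map $f:B_q(\Gamma)\to C_q(X)$ for $q\le3$. Put $f(\gamma)=(\gamma o)$ and $f(\gamma,\gamma')=(\gamma o,\gamma'o)$, which is allowed by (B1). For $q=2$ and then $q=3$, let $\sigma=(1,\gamma_1,\dots,\gamma_q)$. The chain $f(\partial\sigma)$ is a cycle of bounded norm. Let $f(\sigma)$ be a filling given by Lemma \ref{filling}, and extend equivariantly.

Step 2: We compare $f$ with the flats. Put $x_j=\iota_j(e_j)$. The orbit $P_jx_j$ lies in an apartment, so
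\[
f^j(\gamma_0,\dots,\gamma_q)=(\gamma_0x_j,\dots,\gamma_qx_j)
\]
defines a $P_j$-equivariant chain map $B_*(P_j)\to C_*(X)$. We construct bounded $P_j$-equivariant maps $h^j:B_q(P_j)\to C_{q+1}(X)$, for $q\le2$, such that
\[
\partial h^j+h^j\partial=f i_j-f^j .
\]
Put $h^j(\gamma)=(\gamma x_j,\gamma o)$. For $q=1$ and then $q=2$, and for $\sigma=(1,\gamma_1,\dots,\gamma_q)$, the chain $(fi_j-f^j-h^j\partial)(\sigma)$ is a cycle of bounded norm. We fill it by Lemma \ref{filling} and extend equivariantly, as before.

Step 3: We pass to shapes. Since $\sh$ is invariant, the maps $\sh f$, $\sh f^j$ and $\sh h^j$ descend to coinvariants, where $\partial\zeta_j=0$. By Lemma \ref{torus} we have $z(\tau)=\sum_j\sh f^j(\zeta_j)$. Hence
\[
z(\tau)=\partial\Big(\sh f(c)-\sum_j\sh h^j(\zeta_j)\Big).
\]
The norm of the chain in parentheses is bounded in terms of $E$, $\|c\|$ and $k$. \qed

\subsection*{Proof of Proposition \ref{linear}}
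Write $y=\sum_{i=1}^{\ell'}\epsilon_i[y^i]$, where $\ell'\le\ell$, $\epsilon_i=\pm1$ and $y^i\in E^4$. Expanding $z(\tau)-\partial y$ gives a list of $2k+4\ell'$ signed triples $t=(t_0,t_1,t_2)$ of points of $E$. The signed sum of their shapes is zero. So the list can be divided into pairs $t,t'$ of opposite signs and equal shapes. For each pair there is $w\in W$ with
\begin{equation}\label{match}
t'_1-t'_0=w(t_1-t_0),\qquad t'_2-t'_1=w(t_2-t_1).
\end{equation}
We call the number $\ell'$, the signs $\epsilon_i$, the pairing and the elements $w$ a \emph{pattern}. There are finitely many patterns. For a fixed pattern, (\ref{match}) is a homogeneous linear system in the unknowns $(\tau,y^1,\dots,y^{\ell'})$. Let $L\subset V_E$ be the projection of its space of solutions. It suffices to show that $L$ is isotropic.

Take two solutions $(\tau,y^i)$ and $(\hat\tau,\hat y^i)$. Each position in the list carries a triple $t$ from the first and a triple $\hat t$ from the second. Put
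\[
\beta(t,\hat t)=\langle t_1-t_0,\ \hat t_2-\hat t_1\rangle .
\]
Both solutions satisfy (\ref{match}) with the same orthogonal maps $w$, so paired positions have the same value of $\beta$. Hence the signed sum of $\beta$ over the list is zero.

Now fix $i$, and put $u_r=y^i_r-y^i_{r-1}$ and $\hat u_r=\hat y^i_r-\hat y^i_{r-1}$. Up to a common sign, the four faces of this tetrahedron contribute
\[
\langle u_2,\hat u_3\rangle-\langle u_1+u_2,\hat u_3\rangle+\langle u_1,\hat u_2+\hat u_3\rangle-\langle u_1,\hat u_2\rangle=0 .
\]
The remaining $2k$ positions come from $z(\tau)$ and $z(\hat\tau)$, and their contribution is exactly the sum (\ref{omega}). Therefore $\omega(\tau,\hat\tau)=0$. \qed

\section{Finiteness of boundary slopes}\label{finiteness}

\subsection*{Proof of Theorem \ref{slopes}}
We extend each $\tau_j$ linearly to $H_1(T_j;\RR)$. For an isotropic subspace $L\subset V_E$, put
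\[
\cB_L=\{r\in\cS\ :\ \text{some nonzero }\tau\in L\text{ has }\tau_j(r_j)=0\text{ for all }j\}.
\]
This set is the projection of a compact semialgebraic subset of the product of $\cS$ with the unit sphere of $L$. So it is closed and semialgebraic. Let $\cB_d(M)$ be the union of the sets $\cB_L$, over the models $E$ of dimension at most $d$ and the subspaces $L$ of Proposition \ref{isotropic}. This is a finite union.

We first check the fixed point property. Let $\tau$ be a translation class of the given action. If $s_j$ fixes a point, then its orbits are bounded, so $\tau_j(s_j)=0$. Since $s\notin\cB_d(M)$, we get $\tau=0$. Thus $P_j$ fixes $\iota_j(e_j)$ for each $j$.

It remains to bound the size of $\cB_L$. We use the dense open chart $\RR^k\subset\cS$ given by $r_j=[b_j-t_ja_j]$. Let $t,\hat t\in\cB_L$, and let $\tau,\hat\tau\in L$ be corresponding nonzero classes. Put $v=(\tau_j(a_j))_j\in E^k$, and define $\hat v$ in the same way. We have $\tau_j(b_j)=t_jv_j$, so $v\neq0$, and likewise $\hat v\neq0$. By (\ref{omega}),
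\[
0=\omega(\tau,\hat\tau)=\sum_j(\hat t_j-t_j)\langle v_j,\hat v_j\rangle .
\]
If $\hat t-t$ is a nonzero multiple of $(1,\dots,1)$, then $v$ and $\hat v$ are orthogonal in $E^k$. Hence every line in the direction $(1,\dots,1)$ meets $\cB_L$ in at most $k\dim E$ points. So $\cB_L$ has empty interior, and it is finite if $k=1$. The same holds for the finite union $\cB_d(M)$. \qed

\subsection*{Proof of Theorem \ref{fillings}}
Part (i) follows from Theorem \ref{slopes}, since each $s_j$ acts trivially.

For (ii), let $R$ be the image of $\ZZ$ in $K$, and let $\theta\in\overline K$ be an eigenvalue of $\rho(\gamma)$. We claim that $\theta$ is integral over $R$. We may replace $K$ by the finitely generated field generated by $\theta$ and the entries of $\rho$.

Suppose that the claim fails. Then $\theta^{-1}$ is not a unit of $R[\theta^{-1}]$, so it lies in a maximal ideal $\mathfrak m$. A Noetherian local domain which is not a field is dominated by a discrete valuation ring of any finitely generated extension of its fraction field \cite[Tag 00PH]{St}. Applying this to $R[\theta^{-1}]_{\mathfrak m}$, we obtain a discrete valuation ring $\cO$ with fraction field $K$ and $\theta\notin\cO$.

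The representation $\hat\rho=\rho\oplus(\det\rho)^{-1}$ takes values in $SL_{n+1}(K)$. This group acts, preserving types, on the $n$-dimensional building of homothety classes of $\cO$-lattices \cite[\S6.9]{AB}. By (i), $\hat\rho(\gamma)$ fixes a point, and hence a vertex. As its determinant is $1$, it preserves a lattice. So its characteristic polynomial has coefficients in $\cO$, and $\theta\in\cO$. This contradiction proves the claim.

In characteristic zero, the claim for $\gamma$ and $\gamma^{-1}$ shows that $\theta$ is an algebraic unit. In characteristic $p$ it shows that $\theta$ is a root of unity. Then a power of $\rho(\gamma)$ is unipotent, and so has finite order.

Finally, let $M$ be hyperbolic with one cusp. For all but finitely many $s$, the manifold $M(s)$ is hyperbolic and the core of the filling is a closed geodesic \cite[Chapter 5]{Th}. The core then has infinite order, and the last assertion follows from (i) and (ii). \qed

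\begin{remark}
The set $\cB_d(M)$ has to depend on $d$. Let $k=1$, and let $M(s)$ be hyperbolic with core of infinite order. By \cite{Ag} and \cite{HW}, a subgroup of some finite index $d$ in $\pi_1M(s)$ has a homomorphism to $\ZZ$ which is nonzero on a power of the core. The induced action on $\RR^d$, a product of $d$ lines, is an action on a Euclidean building in which the core fixes no point. Thus $s\in\cB_d(M)$.
\end{remark}

\section{Closed hyperbolic manifolds with only finite representations}\label{closed}

We now prove Theorem \ref{finite}. Part (I) defines a family of manifolds $N(m)$ indexed by exponents $m$. Part (II) shows that they are hyperbolic for large exponents. Part (III) selects the exponents, and Part (IV) treats representations of free groups and completes the proof.

\subsection*{Part (I): the manifolds}
Let $H$ be a handlebody of genus $g$, with boundary $\Sigma$, and put $\pi=\pi_1\Sigma$. For a representation $\rho$ of $\pi$ and an oriented closed curve $c$, let $\chi_\rho(c)$ be the characteristic polynomial of $\rho(c)$. Let
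\[
\cP=\Hom(\pi,GL_n)\times_{\ZZ}\Hom(\pi,GL_n),
\]
an affine scheme of finite type over $\ZZ$, and let $D$ be its Krull dimension. A point $\xi\in\cP$ gives a pair $(\rho,\rho')$ of representations over its residue field. The condition $\chi_\rho(c)=\chi_{\rho'}(c)$ defines a closed subset $Z(c)\subset\cP$. Let $Z$ be the intersection of the $Z(c)$ over all oriented essential simple closed curves. Since $\cP$ is Noetherian, finitely many such curves $e_1,\dots,e_r$ satisfy $Z=\bigcap_iZ(e_i)$. Homeomorphisms of $\Sigma$ permute the simple closed curves, so
\begin{equation}\label{invariance}
Z=\bigcap_iZ(\varphi(e_i))\quad\text{for every homeomorphism $\varphi$ of $\Sigma$.}
\end{equation}

Let $\dist$ be the distance in the curve graph of $\Sigma$, and let $\cD$ be the set of curves which bound discs in $H$. The set $\cD$ is $\kappa$-quasiconvex for some $\kappa$ \cite{MM2}, and there are curves arbitrarily far from it \cite{He}. We fix a sequence $c_1,\dots,c_k$ of oriented essential simple closed curves such that
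\begin{enumerate}
\item[(a)] the sequence consists of $D+1$ consecutive blocks, each of which contains all of $e_1,\dots,e_r$;
\item[(b)] $\dist(c_j,c_{j+1})\ge4$ for $1\le j<k$;
\item[(c)] $c_1$ and $c_k$ have distance at least $\kappa+4$ from $\cD$.
\end{enumerate}
Conditions (b) and (c) are arranged by inserting additional curves.

Let $T_c$ denote the Dehn twist about $c$. For $m\in\ZZ^k$, put
\[
\varphi_0=\mathrm{id},\qquad\varphi_j=T_{c_1}^{m_1}\circ\dots\circ T_{c_j}^{m_j},\qquad u_j=\varphi_{j-1}(c_j)=\varphi_j(c_j).
\]
Attach a copy of $H$ to each end of $\Sigma\times[0,k+1]$. Cut along each level $\Sigma\times\{j\}$, $1\le j\le k$, and glue the upper side to the lower side by $T_{c_j}^{m_j}$. The resulting manifold $N(m)$ has a Heegaard splitting along $\Sigma=\Sigma\times\{0\}$, with disc sets $\cD$ and $\varphi_k(\cD)$.

Let $M$ be the exterior of the link $\bigcup_jc_j\times\{j\}$ in $N(0)$. Each twist is supported near its curve, so $N(m)$ is the Dehn filling of $M$ along the slopes
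\[
s(m)=(\mu_j+m_j\lambda_j)_j .
\]
Here $\lambda_j$ is the longitude given by the level surface, and $\mu_j$ is a suitably oriented meridian. In $N(m)$, the peripheral curve $\lambda_j$ is freely homotopic to $u_j\subset\Sigma$.

\subsection*{Part (II): hyperbolicity}
Powers of Dehn twists are a standard source of splittings of high distance (see \cite{He}, \cite{Yo}). We need the following version.

\begin{lemma}\label{hyperbolic}
There is $m_0$ such that $N(m)$ is hyperbolic whenever $|m_j|\ge m_0$ for all $j$.
\end{lemma}

\begin{proof}
We use the annular projection distance $\dist_c$ of Masur and Minsky \cite{MM1}, defined for curves which cross $c$. It satisfies the triangle inequality, and $\dist_c(x,T_c^ax)\ge|a|$. By their bounded geodesic image theorem, there is $B$ such that $\dist_c(x,y)\le B$ whenever some geodesic from $x$ to $y$ stays at distance at least $2$ from $c$.

Let $c_0,c_{k+1}\in\cD$ be arbitrary, and put $u_0=c_0$ and $u_{k+1}=\varphi_k(c_{k+1})$. By (b) and (c), $\dist(u_j,u_{j+1})\ge4$ for $0\le j\le k$. For $1\le j\le k$, applying $\varphi_{j-1}^{-1}$ gives
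\[
\dist_{u_j}(u_{j-1},u_{j+1})=\dist_{c_j}(c_{j-1},T_{c_j}^{m_j}c_{j+1})\ge|m_j|-\dist_{c_j}(c_{j-1},c_{j+1}).
\]
By (c) and quasiconvexity, $\cD$ has diameter at most $B$ for both $\dist_{c_1}$ and $\dist_{c_k}$. So the last term is bounded independently of $c_0$ and $c_{k+1}$. Choose $m_0$ so that the left side always exceeds $2B$.

Put $\delta_j=\dist(u_0,u_j)$. We show by induction that $\delta_{j+1}\ge\delta_j+2$ for $0\le j\le k$. This holds for $j=0$. Assume $\delta_j\ge\delta_{j-1}+2$. Then a geodesic from $u_0$ to $u_{j-1}$ stays at distance at least $2$ from $u_j$, so $\dist_{u_j}(u_0,u_{j-1})\le B$. Hence $\dist_{u_j}(u_0,u_{j+1})>B$, and a geodesic from $u_0$ to $u_{j+1}$ passes within distance $1$ of $u_j$. It follows that $\delta_{j+1}\ge(\delta_j-1)+3$.

Thus $\dist(\cD,\varphi_k\cD)\ge3$. A closed orientable manifold with such a splitting is irreducible, atoroidal and not Seifert fibered \cite{He}. By geometrization \cite{MT}, it is hyperbolic.
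\end{proof}

\subsection*{Part (III): the choice of exponents}

\begin{proposition}\label{exponents}
There is $m\in\ZZ^k$ such that $|m_j|\ge m_0$ for all $j$, $s(m)\notin\cB_n(M)$, and $\bigcap_jZ(u_j)=Z$.
\end{proposition}

\begin{proof}
By Theorem \ref{slopes}, the set of $m\in\RR^k$ with $s(m)\in\cB_n(M)$ is semialgebraic and has empty interior. So some nonzero polynomial $Q$ vanishes on it.

We choose the exponents block by block. Suppose that the first $t$ blocks end at the index $j$, and that $m_1,\dots,m_j$ have been chosen so that $Q(m_1,\dots,m_j,\cdot)$ is not the zero polynomial. Let $Y_t$ be the closure in $\cP$ of
\[
\big(Z(u_1)\cap\dots\cap Z(u_j)\big)\setminus Z .
\]
For $t=0$ this means the closure of $\cP\setminus Z$.

Step 1: We treat one irreducible component of $Y_t$. Let $\xi=(\rho,\rho')$ be its generic point. The complement of $Z$ is dense in $Y_t$, so $\xi\notin Z$. By (\ref{invariance}) and (a), there is an index $l$ in the next block such that $\chi_\rho(\varphi_jc_l)\neq\chi_{\rho'}(\varphi_jc_l)$. Let $\theta$ be a nonzero coefficient of the difference. The ring generated by $\theta^{-1}$ and the entries of $\rho(\pi)$ and $\rho'(\pi)$ is finitely generated, so it has a finite residue field $\FF$. The reductions $\bar\rho,\bar\rho':\pi\to GL_n(\FF)$ still have different characteristic polynomials on $\varphi_jc_l$.

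The curve $T_c^a(e)$ is obtained from $e$ by inserting $a$-th powers of loops which are freely homotopic to $c^{\pm1}$. If $a$ is a multiple of $|GL_n(\FF)|$, then $T_c^a(e)$ and $e$ therefore have conjugate images under every homomorphism $\pi\to GL_n(\FF)$. Suppose that all exponents of the next block are such multiples. We apply this observation repeatedly to $\bar\rho\circ(\varphi_j)_*$ and $\bar\rho'\circ(\varphi_j)_*$, and obtain
\[
\chi_{\bar\rho}(u_l)=\chi_{\bar\rho}(\varphi_jc_l)\neq\chi_{\bar\rho'}(\varphi_jc_l)=\chi_{\bar\rho'}(u_l).
\]
Hence $\xi\notin Z(u_l)$.

Step 2: We treat all components together. There are finitely many of them, so one integer is divisible by all the orders $|GL_n(\FF)|$ that occur. Choose the exponents of the next block one at a time among its multiples of size at least $m_0$. Each time, we avoid the finitely many values for which $Q$ would specialize to the zero polynomial. By Step 1, $Y_{t+1}$ is a closed subset of $Y_t$ which contains the generic point of no component. So $\dim Y_{t+1}<\dim Y_t$, unless $Y_t$ is already empty.

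Since $\dim Y_0\le D$, the set $Y_{D+1}$ is empty. As the curves $u_j$ are simple, this says that $\bigcap_jZ(u_j)=Z$. Finally, $Q(m)\neq0$ gives $s(m)\notin\cB_n(M)$.
\end{proof}

\subsection*{Part (IV): from simple curves to all elements}
An element of a free group is \emph{primitive} if it belongs to a free basis. The next lemma is a variant of Burnside's trace argument.

\begin{lemma}\label{primitive}
Let $F$ be a free group of rank $g\ge\max(2,n^2)$, let $K_0\subset K$ be algebraically closed fields, and let $\rho:F\to GL_n(K)$ be a representation. If all primitive elements have their eigenvalues in $K_0$, then so do all elements.
\end{lemma}

\begin{proof}
Passing to composition factors, which can only lower $n$, we may assume that $\rho$ is irreducible. By Burnside's theorem, the images of a basis of $F$ generate the algebra $M_n(K)$. Adjoin these images to the scalars one at a time. The dimension increases at most $n^2-1<g$ times, so some basis element $x$ is not needed. If $F'$ is generated by the other basis elements, then $\rho(F')$ spans $M_n(K)$. Choose $w_1,\dots,w_{n^2}\in F'$ whose images form a $K$-basis, and let $A$ be the $K_0$-span of these images.

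For $w\in F'$ the element $wx$ is primitive, so $\tr\rho(wx)\in K_0$. The trace form is nondegenerate, so
\[
\{Y\in M_n(K):\tr(Y\rho(w_ix))\in K_0\text{ for all }i\}
\]
is a $K_0$-vector space of dimension $n^2$. It contains $\rho(F')$ and hence $A$, so it equals $A$. Thus $A$ is the $K_0$-span of $\rho(F')$, and is a finite-dimensional $K_0$-algebra. In particular, its elements have their eigenvalues and traces in $K_0$.

By the same count of dimensions,
\[
A=\{Y\in M_n(K):\tr(Y\rho(w_i))\in K_0\text{ for all }i\}.
\]
The right side contains $\rho(x)$. So $A$ contains $\rho(x)$ and its inverse, and therefore all of $\rho(F)$.
\end{proof}

\subsection*{Proof of Theorem \ref{finite}}
Let $N=N(m)$, with $m$ as in Proposition \ref{exponents}. By Lemma \ref{hyperbolic}, $N$ is hyperbolic. Let $\rho:\pi_1N\to GL_n(K)$ be a representation, where $K$ has characteristic $p>0$. We may assume that $K$ is algebraically closed. Through the surjections $\pi\to\pi_1H\to\pi_1N$, we also regard $\rho$ as a representation of $\pi$ and of $\pi_1H$.

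Step 1: We show that simple closed curves on $\Sigma$ have their eigenvalues in $\overline\FF_p$. Each $u_j$ is freely homotopic to a peripheral curve of $M$, and $s(m)\notin\cB_n(M)$. By Theorem \ref{fillings}, $\chi_\rho(u_j)$ has coefficients in $\overline\FF_p$. So for every automorphism $\sigma$ of $K$ over $\overline\FF_p$, the pair $(\rho,\sigma\circ\rho)$ defines a point of $\bigcap_jZ(u_j)=Z$. Thus $\chi_\rho(c)$ is fixed by every such $\sigma$, for every simple closed curve $c$. The fixed field of these automorphisms is $\overline\FF_p$, which proves the claim.

Step 2: We show that $\rho$ has finite image. A standard generator of $\pi_1H$ is represented by a simple closed curve on $\Sigma$, and every outer automorphism of $\pi_1H$ is induced by a homeomorphism of $H$ \cite{Mc}. So every primitive element is represented, up to conjugacy, by such a curve. By Step 1 and Lemma \ref{primitive}, all elements of $\rho(\pi_1N)$ have their eigenvalues in $\overline\FF_p$, and hence have finite order. A finitely generated linear torsion group is finite \cite[Chapter 4]{We}.

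Step 3: We find one finite quotient. The scheme $\Hom(\pi_1N,GL_n)$ over $\FF_p$ has finitely many irreducible components. By Step 2, the representation at the generic point of each of them has a kernel of finite index. This kernel is killed by every representation in that component. The intersection of these finitely many kernels defines the required quotient. \qed

\begin{remark}
Theorem \ref{finite} does not control actions on buildings over $p$-adic fields. We do not know whether, for every $d$, some closed hyperbolic $3$-manifold group has a global fixed point in all of its actions on Euclidean buildings of dimension at most $d$.
\end{remark}

\end{document}
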